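\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs}

\newcommand{\IT}{\mathbb{T}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\setlist[enumerate]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{Permutation groups avoiding a pattern}
\author{Claude}
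\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to conjugacy and with polynomial bounds, which finite permutation groups avoid a pattern. If all members of a group avoid a pattern of length $k$, then on each orbit the group embeds in an iterated wreath product of groups acting on a torus of dimension $k^{O(1)}$ by translations and permutations of coordinates. Conversely, every group built in this way from tori of dimension $m$ has a conjugate avoiding a pattern of length $m^{O(1)}$. We also find the exact growth rate of the largest group avoiding a given simple pattern of length at least $7$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $S_n$ is both a group and a level of the pattern involvement order. It is natural to ask how much the patterns occurring in a subgroup reveal about its structure. Atkinson and Beals~\cite{AB} described the eventual behaviour of the permutation classes whose levels are groups. Lehtonen and P\"oschel~\cite{LP} and Lehtonen~\cite{Leh} went on to study the groups whose patterns of length $k$ all lie in a given subgroup of $S_k$. If that subgroup is proper, then the groups of large degree are very special: they are cyclic or dihedral, or they permute only a bounded number of points, up to reversal.

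Lying in a proper subgroup is only one way for the $k$-patterns of a group to fall short of $S_k$. In this paper we drop all assumptions on the set of patterns and require only that one pattern be missing. Many more groups now appear. For instance, every solvable group is isomorphic to a permutation group avoiding $2413$. Our main result accounts for all of them. Informally, it reads as follows:
\emph{up to conjugacy, the groups avoiding a short pattern are precisely those assembled, by wreath products, from groups of translations and coordinate permutations of a torus of small dimension. The length of the pattern and the dimension of the torus bound each other polynomially.}

The number of points plays no role in these bounds, which is perhaps unexpected. For example, the $2^m$ subsets of an $m$-element set can be listed in such an order that all $m!$ permutations induced by $S_m$ avoid one and the same pattern, of length polynomial in $m$.

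The proof has three parts. A second moment argument shows that a transitive group avoiding a pattern has a small constituent in its permutation character. A group-theoretic argument turns such a constituent into an action on a torus of small dimension. The third part, which is the main new construction, orders the torus by means of a random decision tree.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:main} we review earlier work and state our results. The three parts of the proof occupy Sections~\ref{sec:mixing} (groups without small constituents), \ref{sec:toral} (toral groups) and~\ref{sec:small} (groups with a small constituent), and they are put together in Section~\ref{sec:arbitrary}. Section~\ref{sec:order} deals with the order of a pattern-avoiding group, and Section~\ref{sec:concluding} lists what remains open.

\section{Permutation patterns}
\label{sec:prelim}

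We write $[n]:=\{1,\dots,n\}$ and compose maps from right to left. A permutation $\pi\in S_n$ \emph{involves} $\tau\in S_k$ if there are $i_1<\dots<i_k$ such that $\pi(i_1),\dots,\pi(i_k)$ are in the same relative order as $\tau(1),\dots,\tau(k)$. Otherwise $\pi$ \emph{avoids} $\tau$. A group $G\le S_n$ \emph{avoids} $\tau$ if each of its members does.

These notions apply to permutations of any finite linearly ordered set. Passing to a conjugate of $G$ in $S_n$ amounts to choosing a new linear order on its points. If $H$ leaves a set $Y$ invariant, we denote by $H^Y$ the group that it induces on $Y$. The following observation is immediate.

\begin{fact}
\label{fact:hereditary}
If $G$ avoids $\tau$ and $H\le G$ leaves $Y\subseteq[n]$ invariant, then $H^Y$ avoids $\tau$.
\end{fact}

A permutation of $[k]$ is \emph{simple} if it maps no interval $I$ with $1<|I|<k$ onto an interval. For groups $P$ on $X$ and $Q$ on $Y$, the wreath product $P\wr Q$ is taken in its imprimitive action on $Y\times X$. If $G$ is transitive with a block system $\Sigma$, and $H$ is the stabilizer of a block $B\in\Sigma$, then $G$ is permutation isomorphic to a subgroup of $H^B\wr G^\Sigma$ (see~\cite{DM}).

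\begin{fact}
\label{fact:substitution}
Let $\tau$ be simple of length at least $4$, and let $P$ and $Q$ avoid $\tau$. Then $P\wr Q$ avoids $\tau$ when $Y\times X$ is ordered lexicographically, and $P\times Q$ avoids $\tau$ when the disjoint union of $X$ and $Y$ is ordered by placing $X$ first.
\end{fact}

Indeed, the points of an occurrence of $\tau$ that lie in one block form an interval that $\tau$ maps onto an interval. So an occurrence either lies within one block or meets each block at most once.

For $t\ge2$, define $\gamma_t\in S_{t^2}$ by
\[
\gamma_t\bigl((a-1)t+b\bigr):=bt+1-a\qquad(a,b\in[t]).
\]
A \emph{$t$-grid} of a permutation $\pi$ consists of disjoint intervals $I_1,\dots,I_t$ and disjoint intervals $J_1,\dots,J_t$ such that $\pi(I_a)\cap J_b\ne\emptyset$ for all $a,b\in[t]$.

\begin{lemma}
\label{lem:grid}
The permutation $\gamma_t$ is simple, and every permutation involving $\gamma_t$ has a $t$-grid.
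\end{lemma}

\begin{proof}
Adjacent entries of $\gamma_t$ differ by at least $t$. If an interval $I$ with $|I|>1$ is mapped onto an interval, then $\gamma_t(I)$ therefore meets every residue class modulo $t$. So $I$ contains a position with $a=1$ and a position with $a=t$. Hence it contains $t$ and $(t-1)t+1$, where the values are $t^2$ and $1$, and $I=[t^2]$.

Given an occurrence of $\gamma_t$, let $I_a$ be the smallest interval containing the positions with first index $a$, and $J_b$ the smallest interval containing the values with second index $b$. These intervals form a $t$-grid.
\end{proof}

\section{Pattern-avoiding groups}
\label{sec:main}

Burcroff and Defant~\cite{BD} asked which abstract groups can be represented by permutations avoiding a given pattern $\tau$. They settled the cases $231$ and $312$, and they represented all abelian groups for most $\tau$. Bonnet, Geniet, Tessera and Thomass\'e~\cite{BGTT} introduced the \emph{uniform twin-width} of a group action. For a family of finite actions, it is bounded exactly when the points can be ordered so that all the groups avoid a common pattern. They showed that boundedness is preserved by group extensions.

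The closest earlier result is due to Kontogeorgiou and Miraftab~\cite{KM}. Using Gowers's theorem on quasirandom groups~\cite{Gow}, they proved that the regular action of a group has large uniform twin-width if the group has no nontrivial representation of small degree. They deduced that uniform twin-width is unbounded on finite groups, and that for nonabelian simple groups it is polynomially equivalent to the least degree of a nontrivial representation. Their bounds concern abstract groups, that is, regular actions. Different actions of one group may behave very differently (see Example~\ref{ex:primitive}), and our aim is to treat all actions of all finite groups.

\begin{definition}
For $G\le S_n$, let $u(G)$ be the least $k$ such that some conjugate of $G$ avoids some pattern of length $k$.

For a transitive group $H$ of degree at least $2$, let $d(H)$ be the least degree of a nontrivial irreducible constituent of its permutation character. Let $\Delta(G)$ be the maximum of $d(H^O)$ over all subgroups $H\le G$ and all orbits $O$ of $H$ with $|O|\ge2$. If $G$ is trivial, put $\Delta(G):=1$.
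\end{definition}

\begin{definition}
Let $\IT:=\mathbb{R}/\mathbb{Z}$, and let $\Gamma_m$ be the group of all maps
\[
\IT^m\to\IT^m,\qquad (x_1,\dots,x_m)\mapsto(x_{\sigma(1)}+a_1,\dots,x_{\sigma(m)}+a_m),
\]
where $\sigma\in S_m$ and $a_1,\dots,a_m\in\IT$. A finite permutation group is \emph{$m$-toral} if its points can be identified with points of $\IT^m$ in such a way that each of its members is the restriction of a member of $\Gamma_m$. It is an \emph{$m$-tower} if the group that it induces on each orbit is permutation isomorphic to a subgroup of an iterated wreath product of $m$-toral groups.
\end{definition}

An $m$-toral group is also $(m+1)$-toral. Regular cyclic groups are $1$-toral and the natural dihedral groups are $2$-toral. Groups of degree $m$ are $m$-toral, and so is $S_m$ acting on the subsets of $[m]$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following statements hold for every $G\le S_n$.
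\begin{enumerate}
\item\label{main:1} For every $\tau\in S_k$, the proportion of members of $G$ that avoid $\tau$ is at most $k^3/\Delta(G)$.
\item\label{main:2} $G$ is an $m$-tower for some $m\le\Delta(G)^C$.
\item\label{main:3} If $G$ is an $m$-tower, then some conjugate of $G$ avoids a pattern of length at most $(2m)^C$, and the pattern depends only on $m$.
\end{enumerate}
In particular, a group avoiding a pattern of length $k$ is a $k^{O(1)}$-tower, and
\[
\Delta(G)^{1/3}\le u(G)\le\bigl(2\Delta(G)\bigr)^{O(1)}.
\]
\end{theorem}

Part~\ref{main:1} holds for every order on the points. Thus either $G$ can be made to avoid a short pattern altogether, or every short pattern occurs in almost every member of every conjugate of $G$. Conjugation cannot be omitted from part~\ref{main:3}, because every pattern is involved in some involution.

By the theorem of Marcus and Tardos~\cite{MT}, the number of $n$-permutations avoiding $\tau$ is at most exponential in $n$. Fox~\cite{Fox} showed that the base of the exponential is $2^{k^{\Theta(1)}}$ for almost all $\tau\in S_k$. For groups the base is much smaller. For $\tau\in S_k$, put
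\[
\kappa(\tau):=
\begin{cases}
((k-1)!)^{1/(k-2)}, & \text{if $\tau$ is even,}\\
\max\bigl\{((k-1)!)^{1/(k-2)},\,(k!/2)^{1/(k-1)}\bigr\}, & \text{if $\tau$ is odd.}
\end{cases}
\]
In both cases $\kappa(\tau)=(1+o(1))k/e$.

\begin{theorem}
\label{thm:order}
Let $\tau\in S_k$ with $k\ge7$. If $G\le S_n$ avoids $\tau$, then $|G|\le\kappa(\tau)^{n-1}$. If $\tau$ is simple, then the bound is attained for infinitely many $n$, and the $n$-th root of the largest order of such a group tends to $\kappa(\tau)$.
\end{theorem}

Table~\ref{table:index} shows where each type of group is treated.

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
Type of group & Result\\
\midrule
$\Delta(G)$ large & Proposition~\ref{prop:lower}\\
toral & Theorem~\ref{thm:toral}\\
transitive, $d(G)$ small & Theorem~\ref{thm:quotient}\\
primitive & Corollary~\ref{cor:primitive}\\
arbitrary & Theorem~\ref{thm:main}, Corollary~\ref{cor:families}\\
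abstract & Corollary~\ref{cor:abstract}\\
\bottomrule
\end{tabular}
\medskip
\caption{Guide to the results.}
\label{table:index}
\end{table}

\section{Groups without small constituents}
\label{sec:mixing}

The next lemma is Gowers's argument~\cite{Gow}, written for an arbitrary transitive action. For regular actions, the idea of applying it to intervals appears in~\cite{KM}.

\begin{lemma}
\label{lem:mixing}
Let $H$ be transitive on $O$, where $|O|\ge2$. Let $A,B\subseteq O$ have sizes $\alpha|O|$ and $\beta|O|$, where $\alpha,\beta>0$. The proportion of $h\in H$ with $h(A)\cap B=\emptyset$ is at most
\[
\frac{(1-\alpha)(1-\beta)}{\alpha\beta\,d(H)}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of functions $O\to\IC$ with sum zero, with the inner product given by averaging over $O$. By transitivity, $V$ has no trivial constituent. Put $f:=1_A-\alpha$ and $f':=1_B-\beta$. The operator
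\[
M\colon V\to V,\qquad v\mapsto\frac1{|H|}\sum_{h\in H}\langle v,hf\rangle\,hf,
\]
is positive semidefinite, commutes with $H$, and has trace $\alpha(1-\alpha)$. Its eigenspaces are $H$-invariant, so they have dimension at least $d(H)$. Hence its norm is at most $\alpha(1-\alpha)/d(H)$, and
\[
\frac1{|H|}\sum_{h\in H}|\langle f',hf\rangle|^2=\langle Mf',f'\rangle\le\frac{\alpha(1-\alpha)\beta(1-\beta)}{d(H)}.
\]
If $h(A)\cap B=\emptyset$, then $\langle f',hf\rangle=-\alpha\beta$. The claim follows.
\end{proof}

\begin{proposition}
\label{prop:lower}
For $G\le S_n$ and $\tau\in S_k$, the proportion of members of $G$ that avoid $\tau$ is at most $k^3/\Delta(G)$.
\end{proposition}

\begin{proof}
We may assume that $\Delta(G)>k^3$. Choose $H\le G$ and an orbit $O$ of $H$ with $d(H^O)=\Delta(G)$. Then $|O|\ge k^2$, so $\lfloor|O|/k\rfloor\ge|O|/(k+1)$.

Fix a coset $gH$. Split $O$ into consecutive parts $A_1<\dots<A_k$, and $g(O)$ into consecutive parts $B_1<\dots<B_k$, each of size at least $|O|/(k+1)$. If $gh$ avoids $\tau$, then $h(A_i)\cap g^{-1}(B_{\tau(i)})=\emptyset$ for some $i$. By Lemma~\ref{lem:mixing}, for each $i$ this happens for a proportion of at most $k^2/\Delta(G)$ of the members $h$ of $H$. Summing over $i$ proves the bound within each coset.
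\end{proof}

\section{Toral groups}
\label{sec:toral}

We shall order the points of $\IT^m$ by their answers to a sequence of random questions. The idea is the following. Suppose that every set of one family meets every set of another. Then, for at least one of the two families, the expected number of answers that are consistent with a member of the family is at most $1$. The corresponding nodes of the decision tree form a branching process that is not supercritical, so there are few of them. This rules out large grids.

Fox~\cite{Fox} used randomness on dyadic intervals to construct dense matrices without large grids, and random cuts of boxes are familiar from the Mondrian process~\cite{RT}. In Section~\ref{sec:ordering} we nest partitions in the manner of Christ~\cite{Chr}.

Distances in $\IT^m$ are measured in the maximum norm, so the members of $\Gamma_m$ are isometries.

\subsection{Random slabs}

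For $i\in[m]$, $c\in\IT$ and $0<s<1$, define the \emph{slab}
\[
S(i,c,s):=\{x\in\IT^m\mid x_i\in[c-s/2,\,c+s/2)\}.
\]
If $S=S(i,c,s)$, then $S^{+\varepsilon}:=S(i,c,s+2\varepsilon)$ contains every point within distance $\varepsilon$ of a point of $S$. A \emph{random slab} is obtained by choosing $i\in[m]$, $c\in\IT$ and $s\in[1/4,3/4]$ uniformly and independently. Its complement $S(i,c+1/2,1-s)$ is again a random slab.

In this section, a \emph{family} is a nonempty finite collection of nonempty finite subsets of $\IT^m$. For a family $\cU$ and a random slab $S$, let $p(\cU)$ be the probability that $S$ contains a member of $\cU$, and let $p_\varepsilon(\cU)$ be the probability that $S^{+\varepsilon}$ does. We write $g\cU$ and $q\cU$ for the images of $\cU$ under $g\in\Gamma_m$ and under multiplication by a positive integer $q$.

\begin{lemma}
\label{lem:p}
Let $\cU$ and $\cV$ be families.
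\begin{enumerate}
\item\label{p:eps} $p_\varepsilon(\cU)\le p(\cU)+4\varepsilon$ for $0<\varepsilon<1/8$.
\item\label{p:inv} $p(qg\cU)=p(q\cU)$ for all $g\in\Gamma_m$.
\item\label{p:dual} If every member of $\cU$ meets every member of $\cV$, then $p(\cU)+p(\cV)\le1$.
\item\label{p:pair} $p(\{\{x\}\})=1/2$ and $p(\{\{x,y\}\})\le1/2-\dist(x,y)/(2m)$.
\item\label{p:scale} If $\bigcup\cU$ has diameter less than $1/(4q)$, then $p(q\cU)-1/2=q\,(p(\cU)-1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p:eps} The distributions of $s$ and $s+2\varepsilon$ are at total variation distance $4\varepsilon$.

\ref{p:inv} The distribution of a random slab is invariant under $\Gamma_m$. Moreover, there is $g'\in\Gamma_m$ with $qg(x)=g'(qx)$ for all $x$.

\ref{p:dual} It cannot happen that $S$ contains a member of $\cU$ while its complement contains a member of $\cV$.

\ref{p:pair} By the symmetry between $S$ and its complement, $p(\{\{x,y\}\})=(1-P)/2$, where $P$ is the probability that $S$ contains exactly one of $x$ and $y$. Given $i$ and $s$, this probability is $2\min(z,s,1-s)\ge z$, where $z\le1/2$ is the distance between $x_i$ and $y_i$. Hence $P\ge\dist(x,y)/m$, and $P=0$ if $x=y$.

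\ref{p:scale} Condition on $i$. The $i$-th projections $U_i$ of the sets $U\in\cU$ lie in an arc of length $\omega<1/(4q)$, which we identify with $[0,\omega]$. Put
\[
a:=\min_{U\in\cU}\max U_i,\qquad b:=\max_{U\in\cU}\min U_i.
\]
At most one endpoint of the random arc $[c-s/2,c+s/2)$ falls in $[0,\omega]$, and each endpoint is uniformly distributed. By the symmetry between the arc and its complement, the arc contains all of $[0,\omega]$ with probability $1/2-\omega$. With probability $\omega-a$ it cuts out a proper initial segment containing some $U_i$, and with probability $b$ it cuts out a proper final segment containing some $U_i$. The total is $1/2+b-a$. The same computation applies to $q\cU$, with $\omega$, $a$ and $b$ multiplied by $q$.
\end{proof}

\subsection{A decision tree}

For the rest of this section, $m$ is sufficiently large and
\[
\delta:=m^{-4},\qquad\eta:=4m^{-7},\qquad\ell:=\lfloor m^7/64\rfloor,\qquad h:=m^{22}.
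\]
The \emph{nodes} of a \emph{decision tree} are the binary words of length at most $\ell$. For each word $w$ of length less than $\ell$, the edges from $w$ to $w0$ and $w1$ are labelled by a slab with $s\in[1/4,3/4]$ and by its complement. Each $x\in\IT^m$ determines a leaf $\lambda(x)\in\{0,1\}^\ell$, reached by following the labels that contain $x$. A node $w$ \emph{covers} a set $U$ if $U\subseteq S^{+\eta}$ for every label $S$ on the path from the root to $w$.

\begin{lemma}
\label{lem:tree}
There is a decision tree with the following properties.
\begin{enumerate}
\item\label{tree:small} If $\lambda(x)=\lambda(y)$, then $\dist(x,y)\le\delta$.
\item\label{tree:few} If $\cU$ is a family with $p(\cU)\le1/2$, then at each depth at most $h$ nodes cover a member of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent random slabs at the inner nodes. We show that each property fails with probability tending to $0$ as $m\to\infty$.

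\ref{tree:small} Suppose that $\lambda(x)=\lambda(y)$ and $\dist(x,y)>\delta$. Round the coordinates of $x$ and $y$ to multiples of $m^{-7}$. We obtain points $x',y'$ with $\dist(x',y')\ge\delta-2\eta$ such that the leaf $\lambda(x)$ covers $\{x',y'\}$. The labels on a fixed path are independent random slabs. By Lemma~\ref{lem:p}\ref{p:eps} and~\ref{p:pair}, the expected number of leaves covering a fixed such pair is therefore
\[
\bigl(2p_\eta(\{\{x',y'\}\})\bigr)^\ell\le\Bigl(1-\frac{\delta-2\eta}{m}+8\eta\Bigr)^\ell\le\exp\bigl(-\ell m^{-5}/2\bigr)=e^{-\Omega(m^2)}.
\]
There are at most $m^{14m}$ pairs, so the union bound applies.

\ref{tree:few} Divide the range of $c$ and the range of $s$ into $m^7$ equal parts each. Together with the choice of $i$, this divides the slabs into $m^{15}$ classes. If $S$ and $S'$ are in the same class, then $S'\subseteq S^{+\eta}$. Call a union $E$ of classes a \emph{test} if a random slab lies in $E$ with probability at most $1/2+8\eta$. There are at most $2^{m^{15}}$ tests. Let $Z_j(E)$ be the number of nodes of depth $j$ such that all labels on the path from the root lie in $E$.

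Let $p(\cU)\le1/2$, and let $E$ be the union of those classes that contain a slab $S'$ such that $S'^{+\eta}$ contains a member of $\cU$. For every $S\in E$, the slab $S^{+2\eta}$ contains a member of $\cU$. So $E$ is a test by Lemma~\ref{lem:p}\ref{p:eps}. Every node of depth $j$ that covers a member of $\cU$ is counted by $Z_j(E)$. It is thus enough to show that $Z_j(E)\le h$ for all tests $E$ and all $j\le\ell$.

For a fixed test $E$, the numbers $Z_j=Z_j(E)$ form a Galton--Watson process. Its offspring variable $\xi$ takes values in $\{0,1,2\}$ and has mean at most $1+16\eta\le1+1/\ell$. For $0\le z\le1/\ell$ we have
\[
\mathbb{E}(1+z)^\xi\le1+z\,\mathbb{E}\xi+z^2\le1+(1+2/\ell)z.
\]
The generating function of $Z_j$ is the $j$-th iterate of that of $\xi$. Since $(1+2/\ell)^\ell<e^2<8$, induction on $j\le\ell$ gives
\[
\mathbb{E}\Bigl(1+\frac1{8\ell}\Bigr)^{Z_j}\le1+\frac{(1+2/\ell)^j}{8\ell}\le1+\frac1\ell\le2.
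\]
By Markov's inequality, $\mathbb{P}(Z_j>h)\le2\exp(-h/(16\ell))\le2\exp(-4m^{15})$. A union bound over the tests and the depths finishes the proof.
\end{proof}

\subsection{Ordering the torus}
\label{sec:ordering}

One decision tree distinguishes points only at distances greater than $\delta$. We therefore use it repeatedly, at finer and finer scales.

\begin{theorem}
\label{thm:toral}
Let $m$ be sufficiently large, and let $t:=m^{95}$. Every finite set $X\subseteq\IT^m$ has a linear order such that no permutation of $X$ induced by a member of $\Gamma_m$ has a $t$-grid. In particular, every $m$-toral group has a conjugate avoiding $\gamma_t$.
\end{theorem}

\begin{proof}
Fix a tree as in Lemma~\ref{lem:tree}. For $r\ge1$, put $q_r:=m^{3(r-1)}$ and $\lambda_r(x):=\lambda(q_rx)$. If $\lambda_r(x)=\lambda_r(y)$, then every coordinate of $x-y$ is within $\delta/q_r$ of a multiple of $1/q_r$. Hence
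\begin{equation}
\label{eq:gap}
\lambda_r(x)=\lambda_r(y)\quad\Longrightarrow\quad\dist(x,y)\le\delta/q_r\ \text{ or }\ \dist(x,y)\ge(1-\delta)/q_r.
\end{equation}
It follows that ``$\lambda_r(x)=\lambda_r(y)$ and $\dist(x,y)\le\delta/q_r$'' is an equivalence relation on $\IT^m$. Call its classes \emph{$r$-tiles}. Choose a point in each tile and call it the \emph{centre} of the tile.

Take $R\ge1$ so large that distinct points of $X$ lie in distinct $R$-tiles. For $x\in X$, put $x^{(R)}:=x$. For $r=R-1,\dots,1$, let $x^{(r)}$ be the centre of the $(r+1)$-tile containing $x^{(r+1)}$. Then
\begin{equation}
\label{eq:close}
\dist(x,x^{(r)})\le\sum_{j>r}\frac{\delta}{q_j}\le\frac{2\delta}{q_{r+1}}=\frac{\eta}{2q_r}.
\end{equation}
The \emph{word} of $x$ is the concatenation of the $R$ \emph{segments} $\lambda_1(x^{(1)}),\dots,\lambda_R(x^{(R)})$, each of length $\ell$. Two points of $X$ belong to the same \emph{$r$-cell} if their words agree in the first $r$ segments. The only $0$-cell is $X$.

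\begin{claim}
\label{clm:cells}
Let $1\le r\le R$. Points $x,y\in X$ lie in the same $r$-cell if and only if $x^{(r)}$ and $y^{(r)}$ lie in the same $r$-tile. Every $r$-cell has diameter at most $2\delta/q_r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:cells}]
If $x^{(r)}$ and $y^{(r)}$ lie in the same $r$-tile, then the $r$-th segments agree and $x^{(j)}=y^{(j)}$ for all $j<r$. So $x$ and $y$ lie in the same $r$-cell.

We prove the converse by induction on $r$. For $r=1$ it is Lemma~\ref{lem:tree}\ref{tree:small}. For $r\ge2$, the induction hypothesis gives $\dist(x^{(r-1)},y^{(r-1)})\le\delta/q_{r-1}$, whence
\[
\dist(x^{(r)},y^{(r)})\le\frac{\delta}{q_{r-1}}+\frac{2\delta}{q_r}=\frac{1/m+2\delta}{q_r}<\frac{1-\delta}{q_r}.
\]
Now apply~\eqref{eq:gap}. The bound on the diameter follows from~\eqref{eq:close}, since $\eta\le\delta$.
\end{proof}

In particular, distinct points of $X$ have distinct words. We order $X$ lexicographically by words. Then every cell is an interval.

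\begin{claim}
\label{clm:sparse}
Let $1\le r<R$, and let $g\in\Gamma_m$ satisfy $g(X)=X$. The image under $g$ of an $(r+1)$-cell meets at most $h$ of the $r$-cells.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:sparse}]
The image $Y$ has diameter at most $2\delta/q_{r+1}=\eta/(2q_r)$. Fix $z\in Y$. By~\eqref{eq:close}, every $x\in Y$ satisfies $\dist(z,x^{(r)})\le\eta/q_r$, so the leaf $\lambda_r(x^{(r)})$ covers $\{q_rz\}$. By Lemmas~\ref{lem:p}\ref{p:pair} and~\ref{lem:tree}\ref{tree:few}, there are at most $h$ such leaves. If $x,y\in Y$ give the same leaf, then $\dist(x^{(r)},y^{(r)})\le2\eta/q_r<(1-\delta)/q_r$. By~\eqref{eq:gap} and Claim~\ref{clm:cells}, $x$ and $y$ then lie in the same $r$-cell.
\end{proof}

Suppose now that $g\in\Gamma_m$ induces a permutation of $X$ with a $t$-grid $I_1,\dots,I_t$, $J_1,\dots,J_t$. Replacing $g$ by $g^{-1}$ interchanges the roles of the $I_a$ and the $J_b$. Each of the $2t$ intervals has at least two points. Let $r$ be the largest number such that one of them is contained in an $r$-cell; thus $0\le r<R$. Put $r_0:=\max(r-2,0)$ and $t':=(t-2h)/h$.

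\begin{claim}
\label{clm:local}
Some $r_0$-cell contains at least $t'$ of the $I_a$, and some $r_0$-cell contains at least $t'$ of the $J_b$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:local}]
This is trivial if $r\le2$. Otherwise we may assume that some $I_a$ lies in an $r$-cell. By Claim~\ref{clm:sparse}, $g(I_a)$ meets at most $h$ of the $(r-1)$-cells, and every $J_b$ meets one of these cells. A cell is an interval, so it meets at most two of the $J_b$ without containing them. Hence one $(r-1)$-cell contains at least $t'$ of the $J_b$. Applying the same argument to $g^{-1}$ and to one of these $J_b$, we find an $(r-2)$-cell containing at least $t'$ of the $I_a$.
\end{proof}

\begin{claim}
\label{clm:family}
There are $\rho\in[R]$ and a family $\cU\subseteq\{I_1,\dots,I_t\}$ such that $\bigcup\cU$ lies in a $(\rho-1)$-cell and $p(q_\rho\cU)>1/2$. The same holds for the $J_b$.
\end{claim}

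\begin{proof}[Proof of Claim~\ref{clm:family}]
The \emph{stem} of an interval is the longest common prefix of the words of its points. An interval with stem $w$ contains the last point whose word begins with $w0$. So disjoint intervals have distinct stems.

Consider the intervals $I_a$ in the $r_0$-cell given by Claim~\ref{clm:local}. Their stems have length at least $r_0\ell$ and, by the choice of $r$, less than $(r+1)\ell$. This leaves at most $3\ell$ possible lengths. Since $t'>3\ell h^3$, more than $h^3$ of the stems have the same length. These stems agree in the first $r_0$ segments and have at most three further segments, the last of which may be incomplete. Hence there are a number $\rho$ and more than $h$ of these stems that agree in the first $\rho-1$ segments and are pairwise distinct in segment $\rho$. Otherwise each prefix would have at most $h$ continuations through the next segment, and there would be at most $h^3$ stems.

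Let $\cU$ consist of the corresponding intervals. Their union lies in a $(\rho-1)$-cell. For $U\in\cU$, let $w_U$ be segment $\rho$ of its stem. The $w_U$ are distinct nodes of equal depth. For $x\in U$, the point $q_\rho x^{(\rho)}$ lies in every label on the path to $w_U$, and it is within $\eta$ of $q_\rho x$ by~\eqref{eq:close}. Thus $w_U$ covers $q_\rho U$. Lemma~\ref{lem:tree}\ref{tree:few} now gives $p(q_\rho\cU)>1/2$.
\end{proof}

Let $\rho,\cU$ and $\rho',\cV$ be given by Claim~\ref{clm:family} for the $I_a$ and the $J_b$, respectively. By symmetry, we may assume that $\rho\le\rho'$. We assert that $p(q_\rho\cV)>1/2$. This is known if $\rho=\rho'$. If $\rho<\rho'$, then $\rho'\ge2$, and by Claim~\ref{clm:cells} the diameter of $\bigcup\cV$ is at most
\[
\frac{2\delta}{q_{\rho'-1}}=\frac{2}{mq_{\rho'}}<\frac1{4q_{\rho'}}<\frac1{4q_\rho}.
\]
By Lemma~\ref{lem:p}\ref{p:scale}, the numbers $p(q_\rho\cV)-1/2$ and $p(q_{\rho'}\cV)-1/2$ have the same sign, which proves the assertion.

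By Lemma~\ref{lem:p}\ref{p:inv}, we also have $p(q_\rho g\cU)>1/2$. But every member of $q_\rho g\cU$ meets every member of $q_\rho\cV$, because the intervals form a grid. This contradicts Lemma~\ref{lem:p}\ref{p:dual}. The last statement of the theorem follows from Lemma~\ref{lem:grid}.
\end{proof}

\section{Groups with a small constituent}
\label{sec:small}

Our next goal is to show that a transitive group $G$ induces a $d(G)^{O(1)}$-toral group on some block system. To keep the bound polynomial, we need some consequences of the classification of finite simple groups. Let $\mu(G)$ denote the least degree of a faithful permutation representation of $G$. The \emph{$6$-closure} of a permutation group is the largest group on the same points that has the same orbits on ordered $6$-tuples.

\begin{theorem}
\label{thm:quoted}
The following statements hold, where $c_0$ is an absolute constant.
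\begin{enumerate}
\item\label{q:NP} \textup{(Nikolov, Pyber~\cite{NP})} Every finite subgroup of $\GL_d(\IC)$ has a permutation representation of degree at most $c_0d^2$ with abelian kernel.
\item\label{q:KP} \textup{(Kov\'acs, Praeger~\cite{KP})} If a quotient $Q$ of a finite group $G$ has no nontrivial abelian normal subgroup, then $\mu(Q)\le\mu(G)$.
\item\label{q:PS} \textup{(Praeger, Saxl~\cite{PS})} A finite primitive permutation group has the same socle as its $6$-closure.
\item\label{q:Py} \textup{(Pyber~\cite[Theorem~2.10]{Pyb}; see also~\cite{GMP})} The product of the orders of the abelian composition factors of a primitive group of degree $n$ is at most $n^4$.
\item\label{q:Out} \textup{(See the tables in~\cite[Section~5.1]{KL})} For nonabelian finite simple groups $T$, we have $|\Out T|=O(\log|T|)$.
\end{enumerate}
\end{theorem}

Parts~\ref{q:NP} and~\ref{q:KP} combine as follows.

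\begin{fact}
\label{fact:degree}
If $Q$ is a quotient of a finite subgroup of $\GL_d(\IC)$ and has no nontrivial abelian normal subgroup, then $\mu(Q)\le c_0d^2$.
\end{fact}

A linear or projective group on a space $W$ is \emph{linearly primitive} if it is irreducible and does not permute the summands of any proper direct sum decomposition of $W$.

\begin{lemma}
\label{lem:chief}
There is an absolute constant $c_1$ such that every abelian chief factor of a linearly primitive finite group $G\le\PGL_d(\IC)$ has order at most $d^{c_1}$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $N$ be a minimal normal subgroup of $G$. By Clifford's theorem, $\IC^d=W_1\otimes W_2$, where $N$ acts irreducibly on $W_1$ and trivially on $W_2$, and $G$ is a subdirect product of groups $G_i\le\PGL(W_i)$. We have $\dim W_1\ge2$, and both $G_i$ are linearly primitive, since $G$ is. Every chief factor of $G$ is isomorphic to a chief factor of $G_1$ or $G_2$. If $\dim W_2\ge2$, we are done by induction. So assume that $N$ is irreducible on $\IC^d$.

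Each element of $C_G(N)$ defines a homomorphism $N\to\IC^\times$, by taking commutators of representing matrices. By Schur's lemma, distinct elements define distinct homomorphisms.

Suppose that $N$ is abelian. Then $|C_G(N)|\le|N|$, so $C_G(N)=N$. The matrices representing the elements of $N$ are eigenvectors for conjugation by $N$, with distinct characters. They are therefore linearly independent, and $|N|\le d^2$. The group $G/N$ acts faithfully and irreducibly on $N$, so $N\rtimes(G/N)$ is a primitive permutation group of degree at most $d^2$. Theorem~\ref{thm:quoted}\ref{q:Py} gives the bound $d^8$.

Suppose that $N\cong T^s$ with $T$ nonabelian simple. Then $C_G(N)=1$, so $G\le\Aut(T)\wr S_s$. The space $\IC^d$ is a tensor product of irreducible projective representations of the $s$ factors. These have a common degree $e\ge2$, because $G$ permutes the factors transitively. Thus $d=e^s$. Since $T\le\PGL_e(\IC)\le\GL_{e^2}(\IC)$, Fact~\ref{fact:degree} gives $\mu(T)\le c_0e^4$. Hence $|\Out T|\le e^{O(1)}$ by Theorem~\ref{thm:quoted}\ref{q:Out}. An abelian chief factor of $G$ is a section of $(\Out T)^s$ or of $S_s$. In the first case its order is at most $d^{O(1)}$. In the second case its order is a prime power dividing $s!$, so it is at most $2^s\le d$.
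\end{proof}

\begin{lemma}
\label{lem:six}
Let a nonabelian finite simple group $T$ act nontrivially on a set $\Omega$, and let $M$ be a proper subgroup of $T$. There are at most six points of $\Omega$ whose pointwise stabilizer $T_0$ satisfies $T_0M\ne T$.
\end{lemma}

\begin{proof}
The group $T$ acts faithfully and primitively on some block system $\Sigma$ of a nontrivial orbit. Suppose that $M$ has the same orbits as $T$ on $\Sigma^6$. Then $M$ is primitive on $\Sigma$, and $T$ lies in the $6$-closure of $M$. By Theorem~\ref{thm:quoted}\ref{q:PS}, $T$ normalizes the socle of $M$, which contradicts the simplicity of $T$. So $M$ is intransitive on the $T$-orbit of some $6$-tuple of blocks. The stabilizer $T_*$ of this tuple satisfies $T_*M\ne T$. Choosing a point in each of the six blocks gives $T_0\le T_*$.
\end{proof}

\begin{lemma}
\label{lem:nonabelian}
Let $G$ be a transitive group on $Y$ with a transitive nonabelian minimal normal subgroup $N$. Then $G$ has an intransitive subgroup of index at most $\mu(G)^{16}$.
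\end{lemma}

\begin{proof}
Let $G$ act faithfully on a set $\Omega$ of size $\mu:=\mu(G)$. Write $N=T_1\times\dots\times T_s$ with simple factors $T_i$. Since $|T_1|^s$ divides $\mu!$, we have $s\le\mu$.

The stabilizer $N_y$ of a point $y\in Y$ is a proper subgroup of $N$. A subgroup of a product of nonabelian simple groups that projects onto every factor and every pair of factors is the whole product. So, after renumbering, one of the following cases occurs.

Case 1: the projection $M$ of $N_y$ to $T_1$ is proper. Choose $T_0\le T_1$ by Lemma~\ref{lem:six}, and put $N_0:=T_0\times T_2\times\dots\times T_s$.

Case 2: the projection of $N_y$ to $T_1\times T_2$ is the graph of an isomorphism $\varphi\colon T_1\to T_2$. Let $M<T_1$ be the stabilizer of a point of $\Omega$ moved by $T_1$. Choose $T_0\le T_2$ by Lemma~\ref{lem:six} so that $T_0\varphi(M)\ne T_2$, and put $N_0:=M\times T_0\times T_3\times\dots\times T_s$. An element of $T_2$ lies in $N_0N_y$ only if it lies in $T_0\varphi(M)$.

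In both cases $N_0N_y\ne N$, so $N_0$ is intransitive on $Y$. The subgroup $N_0$ is specified by at most two factors and at most seven points of $\Omega$. Therefore it has at most $s^2\mu^7$ conjugates in $G$, and $|N:N_0|\le\mu^7$. As $N$ is transitive, each of these conjugates has at most $\mu^7$ orbits on $Y$. Thus an orbit of $N_0$ has at most $s^2\mu^{14}\le\mu^{16}$ images under $G$. Its setwise stabilizer is the required subgroup.
\end{proof}

\begin{proposition}
\label{prop:subgroup}
There is an absolute constant $c_2\ge1$ such that every transitive group $G$ on a set $X$ with $|X|\ge2$ has a subgroup $L$ of index at most $d(G)^{c_2}$ whose derived subgroup $L'$ is intransitive.
\end{proposition}

\begin{proof}
We use induction on $d:=d(G)$. Let $W$ be an irreducible $G$-invariant space of dimension $d$ consisting of functions $X\to\IC$ with sum zero. The kernel $K_0$ of $G$ on $W$ fixes a nonconstant function, so it is intransitive. If $d=1$, then $G'\le K_0$ and we take $L:=G$. Assume that $d\ge2$.

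Suppose first that $G$ permutes the summands of a decomposition $W=W_1\oplus\dots\oplus W_s$ with $s\ge2$. The stabilizer $H$ of $W_1$ has index $s\le d$. If $H$ is intransitive, take $L:=H$. Otherwise $d(H)\le d/s$, and induction gives a suitable $L\le H$ with $|G:L|\le s(d/s)^{c_2}\le d^{c_2}$.

We may now assume that $G/K_0$ is linearly primitive on $W$. Its centre $Z$ consists of scalars. Let $K\ge K_0$ be maximal among the intransitive normal subgroups of $G$, and let $Y$ be the set of orbits of $K$. Then $Q:=G/K$ acts faithfully on $Y$, and all its nontrivial normal subgroups are transitive. It is enough to find the required subgroup in $Q$ acting on $Y$, for we may then take its preimage in $G$.

If the image of $Z$ in $Q$ is nontrivial, then it is transitive and central. So $Q$ is abelian, and $Q$ itself will do. Otherwise $Q$ is a quotient of the linearly primitive projective group $(G/K_0)/Z$. If $Q$ has an abelian minimal normal subgroup, then this subgroup is regular on $Y$. Hence $|Y|\le d^{c_1}$ by Lemma~\ref{lem:chief}, and we take a point stabilizer. If $Q$ has no such subgroup, then $\mu(Q)\le c_0d^2$ by Fact~\ref{fact:degree}, and Lemma~\ref{lem:nonabelian} gives an intransitive subgroup of index at most $(c_0d^2)^{16}$. Since $d\ge2$, both bounds are at most $d^{c_2}$ for a suitable absolute constant $c_2$.
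\end{proof}

\begin{theorem}
\label{thm:quotient}
Every transitive group $G$ on a set $X$ with $|X|\ge2$ has a block system with at least two blocks on which it induces an $m$-toral group, where $m\le d(G)^{c_2}$. The blocks may be singletons.
\end{theorem}

\begin{proof}
Let $L$ be as in Proposition~\ref{prop:subgroup}, and put $m:=|G:L|$. There are a nonconstant function $\varphi\colon X\to\IT$ and a homomorphism $\chi\colon L\to\IT$ such that
\[
\varphi(hx)=\varphi(x)+\chi(h)\qquad(h\in L,\ x\in X).
\]
Indeed, if $L$ is intransitive, take $\chi=0$, and let $\varphi$ be $0$ on one orbit of $L$ and $1/2$ elsewhere. If $L$ is transitive, then it induces a nontrivial regular abelian group on the orbits of $L'$. Take a nontrivial character $\chi$ of that group, fix $x_0\in X$, and put $\varphi(hx_0):=\chi(h)$.

Let $g_1=1,g_2,\dots,g_m$ represent the left cosets of $L$, and define
\[
\Phi\colon X\to\IT^m,\qquad\Phi(x):=\bigl(\varphi(g_1^{-1}x),\dots,\varphi(g_m^{-1}x)\bigr).
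\]
For $g\in G$, write $g^{-1}g_i=g_{\sigma(i)}h_i$ with $\sigma\in S_m$ and $h_i\in L$. Then
\[
\Phi(gx)_i=\Phi(x)_{\sigma(i)}-\chi(h_i).
\]
So the fibres of the nonconstant map $\Phi$ form a block system, and each $g\in G$ acts on $\Phi(X)$ as a member of $\Gamma_m$.
\end{proof}

\section{Arbitrary groups}
\label{sec:arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\ref{main:1} is Proposition~\ref{prop:lower}.

\ref{main:2} Let $m:=\lfloor\Delta(G)^{c_2}\rfloor$. We prove by induction on $|O|$ that $H^O$ embeds in an iterated wreath product of $m$-toral groups whenever $H\le G$ and $O$ is an orbit of $H$. This is clear if $|O|=1$. Otherwise $d(H^O)\le\Delta(G)$, and Theorem~\ref{thm:quotient} gives a block system $\Sigma$ of $O$ such that $|\Sigma|\ge2$ and $H^\Sigma$ is $m$-toral. The stabilizer $K\le H$ of a block $B$ is a subgroup of $G$ having $B$ as an orbit. So the induction hypothesis applies to $K^B$, and $H^O$ embeds in $K^B\wr H^\Sigma$.

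\ref{main:3} Increase $m$ to an absolute constant if necessary, so that Theorem~\ref{thm:toral} applies, and put $t:=m^{95}$. Order the points of each toral factor so that it avoids $\gamma_t$. Order the iterated wreath products lexicographically, and place the orbits of $G$ one after another. By Lemma~\ref{lem:grid} and Fact~\ref{fact:substitution}, $G$ avoids $\gamma_t$ in the resulting order. This pattern has length $m^{190}$.

Finally, $\Delta$ is invariant under conjugation. So~\ref{main:1} gives $\Delta(G)\le u(G)^3$, and the remaining assertions follow from~\ref{main:2} and~\ref{main:3}.
\end{proof}

For a primitive group there is no need to look at subgroups.

\begin{corollary}
\label{cor:primitive}
If $G$ is primitive of degree at least $2$, then
\[
d(G)^{1/3}\le u(G)\le\bigl(2d(G)\bigr)^{O(1)}.
\]
\end{corollary}

\begin{proof}
We have $d(G)\le\Delta(G)$. The blocks in Theorem~\ref{thm:quotient} must be singletons, so $G$ itself is $d(G)^{O(1)}$-toral. Now apply Theorem~\ref{thm:main}.
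\end{proof}

\begin{example}
\label{ex:primitive}
Let $p$ be prime, let $H\le\mathbb{F}_p^\times$, and let $G$ consist of the maps $x\mapsto ax+b$ on $\mathbb{F}_p$ with $a\in H$. Then $d(G)=|H|$, so $u(G)$ is polynomially equivalent to $|H|$, whatever the value of $p$. On the other hand, $G$ is solvable, so its regular action can be made to avoid $2413$ (see Corollary~\ref{cor:abstract}).
\end{example}

If the bounds are disregarded, the classification can be stated without tori.

\begin{corollary}
\label{cor:families}
For a family $\mathcal{G}$ of finite permutation groups, the following conditions are equivalent.
\begin{enumerate}
\item\label{f:1} There is a pattern that is avoided by some conjugate of each $G\in\mathcal{G}$.
\item\label{f:2} There are $\varepsilon>0$ and a pattern that is avoided by at least $\varepsilon|G|$ members of some conjugate of each $G\in\mathcal{G}$.
\item\label{f:3} $\Delta$ is bounded on $\mathcal{G}$.
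\item\label{f:4} There is $j$ such that each $G\in\mathcal{G}$ embeds, on each orbit, in an iterated wreath product of primitive groups having an abelian normal subgroup of index at most $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm:main}. An $m$-toral group is a quotient of a subgroup of $\Gamma_m$, so it has an abelian normal subgroup of index at most $m!$. Its quotients inherit this property. Hence we obtain~\ref{f:4} from~\ref{f:3} by coarsening $\Sigma$ to a system of maximal blocks at each step of the proof of Theorem~\ref{thm:main}\ref{main:2}.

Conversely, a nontrivial primitive group $P$ as in~\ref{f:4} has $d(P)\le j$, since all its irreducible characters have degree at most $j$. By Theorem~\ref{thm:quotient}, $P$ is $m$-toral with $m\le j^{c_2}$. So~\ref{f:1} follows from Theorem~\ref{thm:main}\ref{main:3}.
\end{proof}

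We also obtain the answer for abstract groups. It extends the polynomial equivalence in~\cite{KM} from simple groups to all finite groups. The second assertion is essentially the extension argument of~\cite{BGTT}.

\begin{corollary}
\label{cor:abstract}
Let $G$ be a finite group. Let $\mu^*(G)$ be the maximum of $3$ and the numbers $\mu(T)$, where $T$ runs over the nonabelian composition factors of $G$. If $G$ is isomorphic to a permutation group avoiding a pattern of length $k$, then $\mu^*(G)=O(k^6)$. Conversely, the regular action of $G$ can be ordered so as to avoid all simple patterns of length greater than $\mu^*(G)$.
\end{corollary}

\begin{proof}
Let $G\le S_n$ avoid a pattern of length $k$, and let $T$ be a nonabelian composition factor. Choose a minimal subgroup $H\le G$ that maps onto $T$. By minimality, every proper normal subgroup of $H$ maps trivially to $T$. Since $\Delta(G)\le k^3$, the group $H$ has a nontrivial irreducible representation of degree at most $k^3$. Its image has $T$ as a quotient, so $\mu(T)\le c_0k^6$ by Fact~\ref{fact:degree}.

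For the converse we use induction on $|G|$. If $G\ne1$, then a simple quotient of $G$ provides a proper subgroup $H$ that is normal of prime index or has index at most $\mu^*(G)$. The action on the cosets of $H$ avoids the patterns in question. In the first case we order the cosets cyclically, and in the second case there are too few of them. The composition factors of $H$ are sections of those of $G$, so $\mu^*(H)\le\mu^*(G)$ by Theorem~\ref{thm:quoted}\ref{q:KP}. The regular action of $G$ embeds in the wreath product of the regular action of $H$ and the action on the cosets. Now apply Fact~\ref{fact:substitution}.
\end{proof}

\section{The order of a pattern-avoiding group}
\label{sec:order}

This section depends only on Section~\ref{sec:prelim} and on the following bound.

\begin{theorem}[Mar\'oti~\cite{Mar}]
\label{thm:Maroti}
A primitive subgroup of $S_n$ that does not contain $A_n$ has order less than $3^n$.
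\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $\kappa:=\kappa(\tau)$. We prove the upper bound by induction on $n$. If $n\le k-1$, then $n!\le\kappa^{n-1}$, because $(n!)^{1/(n-1)}$ increases with $n\ge2$. Assume that $n\ge k$.

Case 1: $G$ is intransitive. By Fact~\ref{fact:hereditary}, the induction hypothesis applies on each orbit. Multiplying the bounds gives $|G|\le\kappa^{n-1}$.

Case 2: $G$ is primitive. Inserting a new largest entry in the last or in the last but one position of $\tau$ gives permutations of both parities. Hence $A_n$ does not avoid $\tau$ for $n>k$. So if $A_n\le G$, then $n=k$, $G=A_k$ and $\tau$ is odd, and the bound holds by the definition of $\kappa$. Otherwise Theorem~\ref{thm:Maroti} gives $|G|<3^n\le\kappa^{n-1}$, since $3^{7/6}<720^{1/5}\le\kappa$.

Case 3: $G$ is transitive and imprimitive, with $s>1$ blocks of size $b>1$. Let $Y$ contain exactly one point from each block. The set $Y$ has at most $b^s$ images under $G$. By Fact~\ref{fact:hereditary} and induction, its setwise stabilizer induces on it a group of order at most $\kappa^{s-1}$. Likewise, the stabilizer of a block induces on that block a transitive group of order at most $\kappa^{b-1}$, whose point stabilizers have order at most $\kappa^{b-1}/b$. The pointwise stabilizer of $Y$ fixes every block, so it embeds in a product of $s$ such point stabilizers. Therefore
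\[
|G|\le b^s\cdot\kappa^{s-1}\cdot(\kappa^{b-1}/b)^s=\kappa^{n-1}.
\]

Finally, let $\tau$ be simple. One of $S_{k-1}$ and $A_k$ is a group $P$ of some degree $b$ that avoids $\tau$ and has order $\kappa^{b-1}$. By Fact~\ref{fact:substitution}, the $j$-fold wreath power of $P$ avoids $\tau$. It has degree $n=b^j$ and order $|P|^{(n-1)/(b-1)}=\kappa^{n-1}$. For arbitrary $n$, write $n$ as a sum of $O(\log n)$ powers of $b$. The direct product of the corresponding wreath powers avoids $\tau$ and has order $\kappa^{n-O(\log n)}$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

Theorem~\ref{thm:main} determines $u(G)$ up to a polynomial for every finite permutation group $G$. We have not tried to optimize the exponents, and those in the upper bound are surely far from the truth. The first case to settle would be $S_m$ acting on the subsets of $[m]$, for which we know only that $u(G)=m^{\Theta(1)}$.

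Our results say which permutation groups admit an order that avoids a short pattern. They do not describe all such orders. Nor do they list the groups that avoid one prescribed pattern, such as a decreasing one. For the orders in which the patterns generate a proper subgroup, a much finer description is given in~\cite{AB,Leh}. It would be interesting to have a similar description in general.

\end{document}
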